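# Engel conditions on fixed points of coprime automorphisms: lowering the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an elementary abelian group $A$ of order $q^r$ act on a finite $q'$-group $G$. Acciarri and Silveira showed that if the elements of all the subgroups $\gamma_c(C_G(a))$, $a\ne1$, are $n$-Engel in $G$ and $r\ge c+1$, then $\gamma_c(G)$ is boundedly Engel. For the $d$th derived subgroups they need $r\ge 2^d+1$. We show that a bounded term of the same series of $G$ is boundedly Engel as soon as $r\ge4$ in the first case, for every $c$, and $r\ge 2d+2$ in the second. The rank $4$ is best possible. Both results follow from one theorem on multilinear commutator words, which contains the finite-group theorems of Acciarri and Silveira. We also prove nilpotent and profinite versions.

## 1. Introduction

Throughout, $q$ is a prime, $A$ is an elementary abelian group of order $q^r$, and $A^\#=A\setminus\{1\}$. An element $x$ is *$n$-Engel in $G$* if $[g,{}_nx]=1$ for all $g\in G$.

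The word $x$ is a *multilinear commutator word* of weight $1$. If $u_1,u_2$ are such words in disjoint variables, so is $[u_1,u_2]$, and the weights add. Thus $\gamma_c(G)$ and $G^{(d)}$ are the verbal subgroups of words of weights $c$ and $2^d$.

### Known results

Let $A$ act on a finite $q'$-group $G$, and let $w$ be a lower central or derived word of weight $m$. Acciarri and Silveira [6, Theorems 1.7 and 1.8] proved that $w(G)$ is $k$-Engel, with $k$ bounded in terms of $n,q,r$, in each of the following cases:

* $r\ge m+1$ and all elements of $w(C_G(a))$ are $n$-Engel in $G$ for every $a\in A^\#$;
* $r\ge m+2$ and all elements of $w(C_G(a))$ are $n$-Engel in $C_G(a)$ for every $a\in A^\#$.

They also proved profinite analogues. The case $w=x$ had been settled in [3, 4, 15]. Acciarri and Shumyatsky [2], extending [14], had proved the corresponding result for nilpotency class, again for $r\ge m+2$. Later work, such as [5, 7, 12], treats other Engel-type conditions on whole centralizers. To my knowledge, the ranks above are the best known for conditions on $\gamma_c(C_G(a))$ or $C_G(a)^{(d)}$.

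### New results

For a multilinear commutator word $v$ and integers $c\ge1$, $h\ge0$, define multilinear commutator words $v_{c,h}$ by
$$v_{c,0}(G)=v(G),\qquad v_{c,h+1}(G)=\gamma_c(v_{c,h}(G)).$$
If $v$ has weight $m$, then $v_{c,h}$ has weight $mc^h$. Our main theorem replaces this weight by $m+2h$ in the rank conditions.

**Theorem A.** *Let $v$ be a multilinear commutator word of weight $m$, and let $c\ge1$, $h\ge0$. There is $f=f(c,h,m,q)$ with the following property. Let $A$ act on a finite $q'$-group $G$, and put $W=v_{f,h}(G)$.*

1. *If $r\ge m+2h+1$ and all elements of $v_{c,h}(C_G(a))$ are $n$-Engel in $G$ for every $a\in A^\#$, then $W$ is $k$-Engel.*
2. *If $r\ge m+2h+2$ and $v_{c,h}(C_G(a))$ is an $n$-Engel group for every $a\in A^\#$, then $W$ is $k$-Engel.*
3. *If $r\ge m+2h+2$ and $v_{c,h}(C_G(a))$ is nilpotent of class at most $n$ for every $a\in A^\#$, then $W$ is nilpotent of class at most $k$.*

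*In each case $k$ depends only on $c,h,m,n,q$.*

For $h=0$ we have $W=v(G)$. This recovers the finite-group theorems of [6] and [2] and extends them to all multilinear commutator words.

Taking $v=x$, with $h=1$ or with $(c,h)=(2,d)$, gives the following ranks for part (1). For parts (2) and (3), add $1$ to both rank columns.

| Condition imposed on | Rank in [6] | Rank here | Conclusion here holds for |
|---|---|---|---|
| $\gamma_c(C_G(a))$ | $c+1$ | $4$ | $\gamma_f(G)$, with $f=f(c,q)$ |
| $C_G(a)^{(d)}$ | $2^d+1$ | $2d+2$ | $G^{(D)}$, with $D=D(d,q)$ |

In the last row we use $G^{(D)}\le x_{f,d}(G)$ for $D=d\lceil\log_2f\rceil$.

For profinite groups, verbal subgroups are understood to be closed.

**Theorem B.** *Let $v,c,h,f$ be as in Theorem A, and let $A$ act coprimely on a profinite group $G$, with $r\ge m+2h+2$. If $v_{c,h}(C_G(a))$ is an Engel group for every $a\in A^\#$, then $v_{f,h}(G)$ is locally nilpotent.*

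The main new tool is a theorem on fixed points with no Engel hypothesis.

**Theorem C.** *There is $f=f(c,|A|)$ with the following property. Let $A$ act on a finite soluble $q'$-group $G$, let $v$ be a multilinear commutator word of weight $m$, and let $h\ge0$. Then for every $B\le A$,*
$$v_{f,h}(G)\cap C_G(B)\ \le \prod_{\substack{D\le B\\ |B:D|\le q^{m-1+2h}}}\bigl(v_{c,h}(C_G(D))\cap C_G(B)\bigr).$$
*The factors on the right are normal subgroups of $C_G(B)$.*

Given $q,v,h$, say that a part of Theorem A *fails at rank $r$* if, for some fixed $c$ and $n$, no choice of $f$ and $k$ makes it true with $|A|=q^r$.

**Theorem D.** *Let $q$ and $v$ be arbitrary.*

* (a) *Part (3) fails at rank $m+2h+1$, for every $h$.*
* (b) *If $h=0$, or if $m=h=1$, then part (1) fails at rank $m+2h$ and part (2) fails at rank $m+2h+1$.*
* (c) *For every $h\ge1$, part (1) fails at rank $m+2h-1$ and part (2) fails at rank $m+2h$.*

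So the rank in (3) is always optimal. The ranks in (1) and (2) are optimal in the cases listed in (b), and are always within $1$ of optimal. The case $h=0$ of (b) also shows that the ranks in [6] cannot be lowered without passing to a deeper term of the series.

## 2. Preliminaries

Write $X^B=C_X(B)$. Let $\mathcal A_j(B)$ be the set of subgroups of index at most $q^j$ in $B$, and let $\mathcal A_j=\mathcal A_j(A)$.

We use the following standard facts (for the first two see [1, Section 2]). Here $A$ acts on a finite $q'$-group $G$, $B\le A$, and $N,N_i$ are $A$-invariant normal subgroups.

* **(F1)** $(G/N)^B=G^BN/N$. In particular $G=G^B[G,B]$. This product is direct if $G$ is abelian.
* **(F2)** $G$ is generated by the subgroups $G^B$ with $B\in\mathcal A_1$. If $G$ is nilpotent, it is their product in any order.
* **(F3)** $(N_1\cdots N_t)^B=N_1^B\cdots N_t^B$. This follows from (F1).
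* **(F4)** $\gamma_{tc}(N_1\cdots N_t)\le\gamma_c(N_1)\cdots\gamma_c(N_t)$, as in the proof of Fitting's theorem.

We also quote the following theorems.

* **(T1)** Engel elements of a finite group lie in its Fitting subgroup (Baer). A soluble group generated by finitely many Engel elements is nilpotent (Gruenberg). A product of locally nilpotent normal subgroups is locally nilpotent (Hirsch–Plotkin). See [13, Chapter 12].
* **(T2)** A profinite Engel group is locally nilpotent [16].
* **(T3)** If $r\ge3$, $A$ acts on a finite $q'$-group $G$, and all $C_G(a)$ with $a\in A^\#$ are soluble, then $G$ is soluble [9].
* **(T4)** Let $r=3$ and let $A$ act coprimely on $G$. If $G$ is finite and all $C_G(a)$ with $a\in A^\#$ are nilpotent of class at most $n$, then $G$ is nilpotent of class bounded in terms of $n,q$ [14]. If $G$ is profinite and these centralizers are locally nilpotent, then so is $G$ [3].
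* **(T5)** Let $A$ act on a Lie algebra over a field of characteristic different from $q$. If the fixed subalgebra satisfies a polynomial identity, so does the whole algebra [8].
* **(T6)** A Lie algebra over a field is nilpotent if it satisfies a polynomial identity and is generated by a finite set all commutators in which, including those of weight one, are ad-nilpotent [17].

**The associated Lie ring.** Let $\omega$ be a primitive $q$th root of unity, and let $\Gamma=\operatorname{Hom}(A,\langle\omega\rangle)$, written additively. For a pronilpotent group $G$ on which $A$ acts coprimely, put
$$L=\bigoplus_{i\ge1}L^{[i]},\qquad L^{[i]}=\bigl(\gamma_i(G)/\gamma_{i+1}(G)\bigr)\otimes\mathbb Z[\omega].$$
Since $q$ is invertible on $L$, the eigenspaces of $A$ give a grading $L=\bigoplus_{\alpha\in\Gamma}L_\alpha$. For any $\Gamma$-graded Lie ring and any subgroup $H\le\Gamma$, write $L_H=\bigoplus_{\alpha\in H}L_\alpha$.

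For an $A$-invariant closed subgroup $K$ of $G$, let $L(K)$ be the $\mathbb Z[\omega]$-span of the images of the subgroups $K\cap\gamma_i(G)$ in $L^{[i]}$. Then
$$[L(K_1),L(K_2)]\subseteq L([K_1,K_2]),\qquad L(K)^B=L(K^B),\tag{2.1}$$
the second relation by (F1). It is standard that if $K$ is $n$-Engel, then $L(K)$ satisfies the linearized Engel identity $\sum_{\sigma\in S_n}[y,x_{\sigma(1)},\dots,x_{\sigma(n)}]=0$.

## 3. Graded Lie rings

In this section $\Gamma$ is any finite elementary abelian $q$-group and $N\ge1$. The first lemma is due to Khukhro and Shumyatsky [10], and the second is essentially in [14]. We include short proofs; the first follows Kreknin's method.

**Lemma 3.1.** *If $L$ is a $\mathbb Z/q$-graded Lie ring with $[L,{}_NL_0]=0$, then $L$ is soluble of derived length bounded in terms of $N$ and $q$.*

*Proof.* For a graded subring $K$ and $1\le s\le q$, let $T_s(K)$ be the subring generated by $K_s,\dots,K_{q-1}$. It is invariant under $\operatorname{ad}K_0$, and $T_q(K)=0$. We find bounded numbers $k_s$ such that $K^{(k_s)}\subseteq T_s(K)$ for every $K$.

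The subring $T_1(K)$ is an ideal of $K$. The quotient is an image of $K_0$, which has class at most $N$. So we can take $k_1=N$.

Given $k_s$ with $s<q$, put $l=k_s+1$. Then
$$K^{(l)}\subseteq T_s(K)'\subseteq\sum_{i=s}^{q-1}[K,K_i].$$
If $s<i\le q-1$, then also $s<s-i+q\le q-1$. Hence
$$(K^{(l)})_s\subseteq[K_s,K_0]+T_{s+1}(K).$$
Applying this to $K,K^{(l)},K^{(2l)},\dots$ gives
$$(K^{(Nl)})_s\subseteq[K_s,{}_NK_0]+T_{s+1}(K)=T_{s+1}(K).$$
So $T_s(K^{(Nl)})\subseteq T_{s+1}(K)$, and we can take $k_{s+1}=Nl+k_s$. ∎

**Lemma 3.2.** *If $L$ is $\Gamma$-graded and $[L,{}_NL_\alpha]=0$ for all $\alpha$, then $L$ is nilpotent of class bounded in terms of $N$ and $|\Gamma|$.*

*Proof.* First let $K$ be a graded subring of derived length at most $l$. We claim that $[L,{}_eK]=0$ for $e=(N|\Gamma|)^l$. This is clear for $l=0$. By induction, the $K$-invariant series $[L,{}_iK']$ reaches $0$ in $(N|\Gamma|)^{l-1}$ steps. On each factor the operators $\operatorname{ad}x$, $x\in K$, commute, so a product of $N|\Gamma|$ homogeneous ones vanishes there. This proves the claim.

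Now we show by induction on $|H|$ that, for each $H\le\Gamma$, we have $[L,{}_eL_H]=0$ for some bounded $e$. The case $H=0$ is given. Otherwise choose $H_0$ of index $q$ in $H$. The ring $L_H$ is $H/H_0$-graded with zero component $L_{H_0}$. By induction and Lemma 3.1 it has bounded derived length, so the claim applies. Finally take $H=\Gamma$. ∎

The next proposition puts no hypothesis on $L$. It is essential that $X_N$ is only an additive subgroup: we do not pass to the ideal it generates.

**Proposition 3.3.** *There is $f=f(N,|\Gamma|)$ such that every $\Gamma$-graded Lie ring $L$ satisfies*
$$\gamma_f(L)\subseteq X_N:=\sum_{\alpha\in\Gamma}\bigl([L,{}_NL_\alpha]+[L,{}_NL_\alpha,L]\bigr).$$
*In particular,*
$$\gamma_f(L)\cap L_0\subseteq\sum_{\alpha,\beta\in\Gamma}\bigl(\gamma_N(L_{\langle\alpha,\beta\rangle})\cap L_0\bigr).\tag{3.1}$$

*Proof.* The subgroups $X_j$ decrease with $j$. We first show that
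$$[X_{3j},L]\subseteq X_j.\tag{3.2}$$
Fix $\alpha$ and put $V_i=[L,{}_iL_\alpha]$, with $V_0=L$. The Jacobi identity gives
$$[V_{a+1},V_b]\subseteq[[V_a,V_b],L_\alpha]+[V_a,V_{b+1}].$$
Using this $2j$ times, we get
$$[V_{3j},L]\subseteq\sum_{b+e=2j}[[V_j,V_b],{}_eL_\alpha]\subseteq V_j+[V_j,V_j].$$
The last inclusion holds because $e\ge j$ or $b\ge j$, and $[V_j,V_j]$ is invariant under $\operatorname{ad}L_\alpha$. The Jacobi identity also gives $[[V_j,V_j],L]\subseteq[V_j,L]$. So both $[V_{3j},L]$ and $[V_{3j},L,L]$ lie in $[V_j,L]$. This proves (3.2).

Write $\Gamma=\{\alpha_1,\dots,\alpha_g\}$, and define
$$b_0=0,\qquad b_i=b_{i-1}+3^{b_{i-1}}N,\qquad N'=3^{b_g}N.$$
Let $I$ be the ideal generated by $V=\sum_\alpha[L,{}_{N'}L_\alpha]$. We claim that $I\subseteq X_N$.

The identity $[u,x,y]=[u,y,x]+[u,[x,y]]$ reorders homogeneous multipliers at the cost of terms with fewer multipliers. By induction on their number, $I$ is the sum of the subgroups
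$$P=[V,{}_{e_g}L_{\alpha_g},\dots,{}_{e_2}L_{\alpha_2},{}_{e_1}L_{\alpha_1}],\qquad e_i\ge0.$$

Suppose $e_i<3^{b_{i-1}}N$ for all $i$. Then $e_1+\dots+e_g\le b_g$. Since $V\subseteq X_{N'}$, (3.2) gives $P\subseteq X_N$.

Otherwise let $i$ be least with $e_i\ge3^{b_{i-1}}N$. Then $e=e_1+\dots+e_{i-1}$ is at most $b_{i-1}$, and (3.2) gives $P\subseteq[X_{e_i},{}_eL]\subseteq X_N$. The claim follows.

The graded ring $L/I$ satisfies the hypothesis of Lemma 3.2 with $N'$. So $\gamma_f(L)\subseteq I\subseteq X_N$ for a bounded $f$.

Finally, the zero component of $X_N$ is the sum of the subgroups $[L_{-N\alpha},{}_NL_\alpha]$ and $[L_{-N\alpha-\beta},{}_NL_\alpha,L_\beta]$. This gives (3.1). ∎

## 4. Proof of Theorem C

In this section $G$ is a finite soluble $q'$-group on which $A$ acts. The first lemma takes the place of the $A$-special subgroups of [1].

**Lemma 4.1.** *If $U,V$ are $A$-invariant normal subgroups of $G$, then*
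$$[U,V]^A=\prod_{B\in\mathcal A_1}[U^B,V^B]^A.$$

*Proof.* Let $S$ be the right side and $X=[U,V]$. Clearly $S\le X^A$. We prove the converse by induction on $|G|$, and may assume $X\ne1$. Note that $X\le U\cap V$ and $X<G$.

By (F1), the formation of $S$ commutes with quotients. So it suffices to find a nontrivial $A$-invariant normal subgroup $N$ of $G$ with $N^A\le S$. Indeed, induction then gives $X^A\le SN$, whence $X^A\le SN^A=S$.

If $X'\ne1$, take $N=X'$ and apply the induction hypothesis to the group $X$. So assume that $X$ is abelian.

Suppose $[X,U]\ne1$, and take $N=[X,U]$. By (F2), $N=\prod_{B\in\mathcal A_1}[X,U^B]$. Both factors of $X=X^B\times[X,B]$ are $U^B$-invariant. Hence $[X,U^B]^A=[X^B,U^B]^A\le S$, and (F3), applied in $X$, gives $N^A\le S$. The case $[X,V]\ne1$ is symmetric.

It remains to treat the case where $U$ and $V$ centralize $X$. Then commutation $U\times V\to X$ is multiplicative in each variable, so $X=\prod_{B\in\mathcal A_1}[U^B,V]$. For $u\in U^B$, $y\in V$ and $b\in B$,
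$$[u,y^{-1}y^b]=[u,y]^{-1}[u,y]^b\in[X,A].$$
Since $V=V^B[V,B]$, we obtain $X=[X,A]\prod_B[U^B,V^B]$. Taking fixed points in the abelian group $X$ gives $X^A=S$. ∎

**Lemma 4.2.** *With $f=f(N,|A|)$ as in Proposition 3.3,*
$$\gamma_f(G)^A\le S(G):=\prod_{D\in\mathcal A_2}\gamma_N(G^D)^A.$$

*Proof.* Write $S=S(G)$.

Suppose first that $G$ is nilpotent, and let $L$ be its Lie ring. For $D=\ker\alpha\cap\ker\beta$ we have $L_{\langle\alpha,\beta\rangle}=L^D=L(G^D)$. By (3.1) and (2.1),
$$\gamma_f(L)^A\subseteq\sum_{D\in\mathcal A_2}L\bigl(\gamma_N(G^D)^A\bigr)\subseteq L(S).$$
Now $\gamma_f(L)=\bigoplus_{i\ge f}L^{[i]}$, and $\mathbb Z[\omega]$ is free over $\mathbb Z$. Therefore $\gamma_i(G)^A\le S\gamma_{i+1}(G)$ for all $i\ge f$. Since $S\le G^A$, this gives $\gamma_i(G)^A\le S\gamma_{i+1}(G)^A$. Iterating proves the nilpotent case.

In general let $K=\gamma_\infty(G)$ be the last term of the lower central series. The nilpotent case gives $\gamma_f(G)^A\le SK^A$. We prove $K^A\le S$ by induction on $|G|$. If $G\ne1$, then $K<G$, so
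$$\gamma_\infty(K)^A\le S(K)\le S.\tag{4.1}$$

For $B\in\mathcal A_1$ put $T_B=\prod_{C\in\mathcal A_1}\gamma_N(G^{B\cap C})^B$. This is an $A$-invariant normal subgroup of $G^B$, and $(T_B)^A\le S$ by (F3). We claim that
$$K^B\le T_B\,(K')^B.\tag{4.2}$$

To prove this we may assume $K'=1$. Let $E$ be the Sylow $p$-subgroup of $K$, and let $Q$ be the Hall $p'$-subgroup of the nilpotent group $G/K$. We have $[E,G]=E$, and $G$ acts on $E/[E,Q]$ as a $p$-group. Hence
$$E=[E,Q]=\prod_{C\in\mathcal A_1}[E,Q^C].$$
Let $X=[E,Q^C]$. By coprime action, $Q^C$ has no nontrivial fixed points on $X$. It normalizes $X^{B\cap C}$, so $X^{B\cap C}=[X^{B\cap C},Q^C]$. Since $Q^C$ lies in the image of $G^C\le G^{B\cap C}$, it follows that $X^{B\cap C}\le\gamma_N(G^{B\cap C})$. Thus $X^B\le T_B$. Now (F3) gives (4.2).

For $i\ge2$, (4.2) yields
$$[\gamma_{i-1}(K)^B,K^B]\le T_B\,\gamma_{i+1}(K)^B.$$
By Lemma 4.1 and (F3), we get $\gamma_i(K)^A\le S\gamma_{i+1}(K)^A$. The same holds for $i=1$, by (4.2) with $B=A$. Iterating and using (4.1) gives $K^A\le S$. ∎

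**Proof of Theorem C.** Say that a pair $(u^*,u)$ of words has *defect $s$* if, for all $G$ and all $B\le A$,
$$u^*(G)^B\le\prod_{D\in\mathcal A_s(B)}u(G^D)^B.$$
The factors are normal in $G^B$, because $G^B\le G^D$. The pair $(x,x)$ has defect $0$.

Suppose that $(u_i,u_i)$ has defect $s_i$ for $i=1,2$, and let $u=[u_1,u_2]$. Lemma 4.1, with $B$ as the acting group, gives
$$u(G)^B=\prod_{C\in\mathcal A_1(B)}[u_1(G)^C,u_2(G)^C]^B.$$
For each $C$, with $D_i$ running over $\mathcal A_{s_i}(C)$,
$$[u_1(G)^C,u_2(G)^C]\le\prod_{D_1,D_2}[u_1(G^{D_1})^C,u_2(G^{D_2})^C]\le\prod_{D_1,D_2}u(G^{D_1\cap D_2})^C.$$
Taking $B$-fixed points by (F3) shows that $(u,u)$ has defect $s_1+s_2+1$. Hence $(v,v)$ has defect $m-1$.

Let $t$ be the number of subgroups of $A$. Choose $f$ so that Lemma 4.2 holds with $N=tc$ for every subgroup of $A$ as the acting group. Suppose that $(u^*,u)$ has defect $s$, and put $P=u^*(G)$. Then
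$$\gamma_f(P)^B\le\prod_{C\in\mathcal A_2(B)}\gamma_{tc}(P^C)^B,$$
and by (F4),
$$\gamma_{tc}(P^C)\le\prod_{D\in\mathcal A_s(C)}\gamma_c\bigl(u(G^D)^C\bigr)\le\prod_{D\in\mathcal A_s(C)}\gamma_c\bigl(u(G^D)\bigr)^C.$$
By (F3), the pair $(\gamma_f(u^*),\gamma_c(u))$ has defect $s+2$. By induction on $h$, the pair $(v_{f,h},v_{c,h})$ has defect $m-1+2h$. ∎

Theorem C also holds for coprime actions on prosoluble groups. Indeed, both sides are closed subgroups, and their formation commutes with quotients by $A$-invariant open normal subgroups.

## 5. Proofs of Theorems A and B

Put $s=m-1+2h$. Replacing $A$ by a subgroup, we assume that $r=s+2$ in Theorem A(1), and that $r=s+3$ in the other statements. Choose $f$ so that Theorem C holds for both ranks. Write $w=v_{c,h}$, $w^*=v_{f,h}$ and $W=w^*(G)$. Let $t$ be the number of subgroups of $A$.

Under each hypothesis $G$ is soluble, or prosoluble in the profinite case. To see this we may assume that $G$ is finite. Then $w(C_G(a))$ is nilpotent by (T1), so $C_G(a)$ is soluble. If $r\ge3$, apply (T3). If $r=2$, then $w=x$ and $G$ is generated by Engel elements, so it is nilpotent. Thus Theorem C applies.

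### Theorem B and Theorem A(3)

We show that $W^B$ is locally nilpotent for every $B\le A$, by induction on $|A:B|$.

Let $|A:B|\le q^2$. Every $D\in\mathcal A_s(B)$ is nontrivial, so $w(G^D)\le w(C_G(a))$ for some $a\in A^\#$. By Theorem C, $W^B$ lies in a product of at most $t$ closed normal Engel subgroups of $G^B$. It is locally nilpotent by (T2) and (T1).

Let $|A:B|\ge q^3$. A subgroup of order $q^3$ of $A/B$ acts on $W^B$. The centralizers of its nontrivial elements have the form $W^{B_1}$ with $B_1>B$. They are locally nilpotent by induction, so (T4) applies.

The case $B=1$ is Theorem B.

The same induction proves Theorem A(3). For $|A:B|\le q^2$, the class of $W^B$ is at most $tn$ by Fitting's theorem. The inductive step uses the finite part of (T4). ∎

### Theorem A(2)

Suppose there is no bound $k$. There are only finitely many words $v$ of weight $m$, up to renaming variables. So, for fixed $v,c,h,n,A$, there are finite groups $G_i$ satisfying the hypothesis such that $w^*(G_i)$ is not $i$-Engel.

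The profinite group $G=\prod_iG_i$ satisfies the hypothesis of Theorem B. But $w^*(G)=\prod_iw^*(G_i)$ is not an Engel group, a contradiction. ∎

### Theorem A(1)

By the same product argument, it suffices to prove the following statement. The combination of (T5) and (T6) in its proof follows [11, 15].

**Proposition 5.1.** *Let $r=s+2$ and let $A$ act coprimely on a profinite group $G$. If all elements of $w(C_G(a))$ are $n$-Engel in $G$ for every $a\in A^\#$, then $W$ is locally nilpotent.*

*Proof.* If $B\in\mathcal A_1$, every $D\in\mathcal A_s(B)$ is nontrivial. So Theorem C gives the following, for every closed $A$-invariant subgroup $Y\le G$ and every $B\in\mathcal A_1$.

> $(*)$ The group $w^*(Y)^B$ lies in a product $J_1\cdots J_t$ of closed normal subgroups of $Y^B$, each consisting of $n$-Engel elements of $G$.

*Step 1: reduction to a finitely generated group.* By $(*)$ with $Y=G$, (F2) and Baer's theorem, $W$ is pronilpotent. By (F2) and compactness, $W$ is the product of the subgroups $W^B$, $B\in\mathcal A_1$. So every element of $W$ is a finite product of $n$-Engel elements of $G$.

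It therefore suffices to show that the closed subgroup $Y$ generated by a finite $A$-invariant set of $n$-Engel elements is nilpotent. By (T1), $Y$ is pronilpotent and all its soluble continuous quotients are nilpotent.

Put $Z=w^*(Y)$. The group $Y/Z'$ is soluble, hence nilpotent, and it is finitely generated. So $Z/Z'$ is topologically finitely generated, and hence so is the pronilpotent group $Z$.

We will show that $Z$ is nilpotent. Then $Y$ is soluble, and therefore nilpotent.

*Step 2: fixed points act unipotently.* Let $B\in\mathcal A_1$ and let $S$ be a finite subset of $Z^B$. We claim that there is $e$ such that
$$[E,{}_e\langle S\rangle]=1\tag{5.1}$$
for every abelian section $E=Y_1/Y_2$ with $Y_1,Y_2$ normal in $Y$.

By $(*)$, $S$ lies in an abstract subgroup $T$ generated by finitely many elements of $J_1\cup\dots\cup J_t$. This subgroup is nilpotent by (T2) and (T1). All commutators in its generators again lie in $J_1\cup\dots\cup J_t$. So $T$ has a central series
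$$1=T_0\le\dots\le T_l=T,\qquad T_i=\langle T_{i-1},x_i\rangle,$$
in which every $x_i$ is $n$-Engel in $G$. In particular $E(x_i-1)^n=0$.

Suppose $T_{i-1}$ acts trivially on a $T$-module section $F$ of $E$. Then the subgroups $F(x_i-1)^j$, $0\le j\le n$, form a series of $T$-submodules, and $T_i$ acts trivially on its factors. By induction on $i$, (5.1) holds with $e=n^l$.

*Step 3: ad-nilpotency.* Let $L$ be the Lie ring of $Z$, and let $x\in L^{[i]}\cap L_\alpha$. Put $B=\ker\alpha$. By (2.1), $x=\sum_j\omega^j\bar g_j$, where the $\bar g_j$ are the images in $L^{[i]}$ of finitely many elements $g_j\in\gamma_i(Z)^B$.

Choose $e$ as in Step 2 for $S=\{g_j\}$, and apply (5.1) to $E=\gamma_k(Z)/\gamma_{2k}(Z)$. For $k>ei$ and $y\in\gamma_k(Z)$ we get
$$[y,g_{j_1},\dots,g_{j_e}]\in\gamma_{2k}(Z)\le\gamma_{k+ei+1}(Z).$$
So $(\operatorname{ad}x)^e$ annihilates $L^{[k]}$ for all $k>ei$. It also raises weights by $ei$. Hence $(\operatorname{ad}x)^{2e}=0$.

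*Step 4: an identity.* The group $J=w(Z^A)$ is $n$-Engel, and $w(L_0)\subseteq L(J)$ by (2.1). Thus $L_0$ satisfies the multilinear identity
$$\sum_{\sigma\in S_n}[w_0,w_{\sigma(1)},\dots,w_{\sigma(n)}]=0,\tag{5.2}$$
where the $w_i$ are copies of the Lie word $w$ in disjoint variables.

This identity is nontrivial over every field. Indeed, if an associative monomial $M_i$ occurs in $w_i$ with coefficient $1$, then $M_0M_1\cdots M_n$ occurs in (5.2) with coefficient $1$.

*Step 5: nilpotency.* Regard $L$ as an algebra over $R=\mathbb Z[\omega,1/q]$. Take the images in $L^{[1]}$ of a finite generating set of $Z$, and let $\Lambda$ be the $R$-subalgebra generated by their $\Gamma$-components. It is graded both by $\Gamma$ and by weight. Each $\Lambda^{[i]}$ is a finitely generated $R$-module, and $\Lambda^{[i+1]}=[\Lambda^{[i]},\Lambda^{[1]}]$.

Let $\kappa$ be the residue field of a prime ideal of $R$. Then $\operatorname{char}\kappa\ne q$, and the fixed subalgebra of $A$ in $\Lambda\otimes_R\kappa$ is $\Lambda_0\otimes_R\kappa$. By Step 4 and (T5), $\Lambda\otimes_R\kappa$ satisfies a polynomial identity. By Step 3 and (T6), it is nilpotent.

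By Nakayama's lemma, the supports of the modules $\Lambda^{[i]}$ therefore form a descending chain of closed subsets of $\operatorname{Spec}R$ with empty intersection. Since $R$ is noetherian, one of them is empty. So $\Lambda^{[i]}=0$ for some $i$.

All commutators of weight $i$ in the generators of $Z$ then lie in $\gamma_{i+1}(Z)$. Thus $\gamma_i(Z)=\gamma_{i+1}(Z)$, and this group is trivial because $Z$ is pronilpotent. ∎

## 6. Proof of Theorem D

Let $p\equiv1\pmod q$ be a prime with $p>m$, and let $F=\mathbb F_p$. We now take the characters of $A$ with values in $F$, so that a $\Gamma$-grading of an $F$-algebra is the same as an action of $A$.

### 6.1. From Lie superalgebras to groups

We use the familiar Grassmann envelope construction. Let $U$ be a $\Gamma$-graded associative $F$-algebra with $1$. Let $\mathfrak g\subseteq U$ be a finite-dimensional Lie superalgebra whose even and odd parts are $\Gamma$-graded. The bracket is $gg'+g'g$ for two odd elements, and $gg'-g'g$ otherwise. An ordinary graded Lie algebra, inside its enveloping algebra, is the case with no odd part.

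Let $\mathcal G$ be the Grassmann algebra over $F$ on $M$ generators. In the ordinary tensor product $U\otimes\mathcal G$, let $Q(\mathfrak g)$ be the group generated by the elements $1+g\otimes y$. Here $y$ is a basis monomial of positive degree, and $g\in\mathfrak g$ has the same parity as $y$. Since $y^2=0$,
$$(1+g\otimes y)(1+g'\otimes y)=1+(g+g')\otimes y,$$
$$[1+g\otimes y,\ 1+g'\otimes y']=1+[g,g']\otimes yy'.$$

Order the basis monomials compatibly with degree. By collection, every element of $Q(\mathfrak g)$ is an ordered product $\prod_y(1+g_y\otimes y)$. This expression is unique, as one sees by comparing coefficients at the first monomial where two expressions differ. Together with the commutator formula, this gives three facts.

* $Q(\mathfrak g)$ is a finite $p$-group on which $A$ acts.
* For $a\in A^\#$, we have $C_{Q(\mathfrak g)}(a)=Q(\mathfrak g_H)$, where $H=\{\alpha:\alpha(a)=1\}$ is a proper subgroup of $\Gamma$.
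* For every multilinear commutator word $u$, we have $u(Q(\mathfrak g))\le Q(u(\mathfrak g))$. If $u(\mathfrak g)\ne0$, then $u(Q(\mathfrak g))\ne1$ for large $M$.

### 6.2. A tower of Heisenberg algebras

For a finite-dimensional Lie algebra $\mathfrak k$, put $\rho_0(\mathfrak k)=v(\mathfrak k)$ and $\rho_{i+1}(\mathfrak k)=\gamma_\infty(\rho_i(\mathfrak k))$.

We construct finite-dimensional Lie algebras $\mathfrak a_i$, graded by $\Gamma_i\cong(\mathbb Z/q)^{m+2i}$, and nonzero finite-dimensional graded $\mathfrak a_i$-modules $E_i$, such that:

* (i) $\rho_i(\mathfrak a_i)$ is nilpotent and contains a homogeneous element $z_i$ acting invertibly on $E_i$;
* (ii) $\rho_i((\mathfrak a_i)_H)$ acts nilpotently on $E_i$ for every proper subgroup $H<\Gamma_i$.

It suffices to find an ungraded module $E$ with these properties. We then take $E_i=E\otimes F[\Gamma_i]$, where an element $g$ of degree $\alpha$ acts as $g\otimes\alpha$.

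*The base.* Let $\mathfrak a_0$ be the free Lie algebra on $x_1,\dots,x_m$ modulo all monomials with a repeated letter. Let the degrees of the $x_j$ form a basis of $\Gamma_0$. Then $v(\mathfrak a_0)$ is central and contains $z_0=v(x_1,\dots,x_m)\ne0$, while $v((\mathfrak a_0)_H)=0$ for proper $H$.

Extend $z_0$ to a basis of $\mathfrak a_0$. Since $p>m$, the $p$th powers of the basis elements are central in the enveloping algebra. By the Poincaré–Birkhoff–Witt theorem, the enveloping algebra is free of finite rank over the polynomial ring they generate. Setting $z_0^p=1$ and the other $p$th powers equal to $0$ gives the required module.

*The inductive step.* Write $E=E_i$. Let $\mathfrak n=E\oplus E^*\oplus Fz_{i+1}$ be the Heisenberg algebra, with $[\varphi,e]=\varphi(e)z_{i+1}$. Put
$$\mathfrak a_{i+1}=\mathfrak a_i\ltimes\mathfrak n,\qquad\Gamma_{i+1}=\Gamma_i\oplus\langle\beta\rangle\oplus\langle\beta'\rangle.$$
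Shift the natural degrees of $E$ by $\beta$ and those of $E^*$ by $\beta'$. The central element $z_{i+1}$ has degree $\beta+\beta'$.

Let $\mathfrak a_{i+1}$ act on the truncated polynomial algebra $\operatorname{Sym}(E)/(e^p:e\in E)$. Here $\mathfrak a_i$ acts by derivations, $E$ by multiplication, $E^*$ by partial derivatives, and $z_{i+1}$ as the identity.

The ideal $\rho_i(\mathfrak a_{i+1})$ contains $z_i$, which acts invertibly on $E$ and $E^*$. Also $\rho_{i+1}(\mathfrak a_i)=0$. Hence $\rho_{i+1}(\mathfrak a_{i+1})=\mathfrak n$, which gives (i).

For (ii), let $H<\Gamma_{i+1}$ be proper and put $\mathfrak k=(\mathfrak a_{i+1})_H$.

* If $\Gamma_i\not\le H$, then $\rho_i(\mathfrak k)\subseteq\rho_i((\mathfrak a_i)_{H\cap\Gamma_i})\ltimes\mathfrak n$. This algebra is nilpotent by (i) and (ii) for $\mathfrak a_i$. So $\rho_{i+1}(\mathfrak k)=0$.
* If $\Gamma_i\le H$, then $H$ misses one of the cosets $\beta+\Gamma_i$ and $\beta'+\Gamma_i$. So $\mathfrak k$ lies in $(\mathfrak a_i\ltimes E^*)\oplus Fz_{i+1}$ or in $(\mathfrak a_i\ltimes E)\oplus Fz_{i+1}$. Then $\rho_{i+1}(\mathfrak k)$ lies in $E^*$ or in $E$, and each of these acts nilpotently.

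This completes the construction.

### 6.3. Part (a)

Let $\mathfrak b_h=\mathfrak a_h\ltimes E_h$, graded by $\Gamma_h\oplus\langle\beta\rangle$, with the degrees of $E_h$ shifted by $\beta$. The grading group has rank $m+2h+1$.

By (i), $\rho_{h+1}(\mathfrak b_h)=E_h$. For every proper subgroup $H$ we have $\rho_{h+1}((\mathfrak b_h)_H)=0$. Indeed, either $H=\Gamma_h$ and $(\mathfrak b_h)_H=\mathfrak a_h$, or (ii) applies to $H\cap\Gamma_h$.

Fix $c>\dim\mathfrak b_h$. For any $f$ and all large $M$, the group $Q=Q(\mathfrak b_h)$ satisfies
$$v_{c,h+1}(C_Q(a))=1\ \ (a\in A^\#),\qquad v_{c,h+1}(Q)\text{ is abelian},\qquad v_{f,h+1}(Q)\ne1.\tag{6.1}$$
So each $v_{c,h}(C_Q(a))$ has class less than $c$. On the other hand, for given $f$ and $k$, applying (6.1) with $\max(f,k+1)$ shows that $v_{f,h}(Q)$ can have class greater than $k$. This proves (a).

### 6.4. Part (c), and part (b) for $h=0$

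Take $Q=Q(\mathfrak a_0)$ if $h=0$, and $Q=Q(\mathfrak b_{h-1})$ with $c>\dim\mathfrak b_{h-1}$ if $h\ge1$. The rank of $A$ is $m$ or $m+2h-1$, respectively. Put $w=v_{c,h}$ and $w^*=v_{f,h}$. For large $M$ we have $w(C_Q(a))=1$ for all $a\in A^\#$, the group $w(Q)$ is abelian, and $w^*(Q)\ne1$.

Choose a prime $\ell\ne p$ with $\ell\equiv1\pmod q$. Put $V=\mathbb F_\ell[Q]$ and $G=V\rtimes Q$, with the natural action of $A$. Each $w(C_G(a))$ lies in $V$, so it consists of $2$-Engel elements of $G$. But $w^*(G)$ is not nilpotent, since otherwise the $p$-group $w^*(Q)$ would centralize the faithful module $V$. So $w^*(G)$ is not Engel, and (1) fails at this rank.

Now let $b$ act trivially on $Q$ and as a scalar of order $q$ on $V$, and replace $A$ by $A\times\langle b\rangle$. For $a\notin\langle b\rangle$ we still have $w(C_G(a))\le V$. For $1\ne a\in\langle b\rangle$ we have $C_G(a)=Q$. So all the groups $w(C_G(a))$ are abelian, and (2) fails at the next rank.

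### 6.5. Part (b) for $m=h=1$

Let $\Gamma$ have basis $\alpha,\beta,\beta'$. Write $t_\delta$, $\delta\in\Gamma$, for the standard basis of $F[\Gamma]$, and let $U=M_2(F[\Gamma])$. Define a Lie superalgebra $\mathfrak g\subseteq U$ as follows.

* The even part is spanned by $t_\alpha e_{11}$ and all the scalar matrices $t_\delta I$.
* The odd part is spanned by the $t_\delta e_{12}$ with $\delta\in\beta+\langle\alpha\rangle$ and the $t_\delta e_{21}$ with $\delta\in\beta'+\langle\alpha\rangle$.

The scalar matrices and the odd part span an ideal $\mathfrak n$ of class $2$ containing $[\mathfrak g,\mathfrak g]$. Put $Q=Q(\mathfrak g)$, let $V=(F[\Gamma]\otimes\mathcal G)^2$ be its natural module, and let $G=V\rtimes Q$.

Let $H<\Gamma$ be proper. If $\alpha\notin H$, then $\mathfrak g_H\subseteq\mathfrak n$, so $\gamma_3(\mathfrak g_H)=0$. If $\alpha\in H$, then $H$ misses one of the two cosets above. In that case $[\mathfrak g_H,\mathfrak g_H]$ is strictly upper triangular or strictly lower triangular.

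Hence, for $a\in A^\#$, every $x\in\gamma_3(VC_Q(a))$ maps to a unitriangular element of $Q(\mathfrak n)$. For such $x$ we have $[g,{}_3x]\in V$ for all $g\in G$, and $(x-1)^2=0$ on $V$. So all elements of $\gamma_3(C_G(a))$ are $5$-Engel in $G$.

Now fix $f$ and $k$, and take $p>k+1$ and $M$ large. With $\tau=t_{\beta+\beta'+f\alpha}I$ we have
$$[t_\beta e_{12},{}_f\,t_\alpha e_{11},\ t_{\beta'}e_{21}]=\pm\tau.$$
So $\gamma_f(Q)$ contains $1+\tau\otimes y$ for every monomial $y$ of degree $2f+2$. Choose such monomials $y_1,\dots,y_{k+1}$ in disjoint sets of generators, and put $x=\prod_j(1+\tau\otimes y_j)$. Then
$$(x-1)^{k+1}=(k+1)!\,\tau^{k+1}\otimes y_1\cdots y_{k+1}\ne0.$$
Both $x$ and $[V,x]$ lie in $\gamma_f(G)$, so this group is not $k$-Engel. Thus (1) fails at rank $3$, with $c=3$ and $n=5$.

Finally, adjoin an automorphism $b$ as in 6.4. The only centralizer not covered by the argument above is $C_G(b)=Q$, and $\gamma_3(Q)\le Q(\mathfrak n)$ has class at most $2$. So (2) fails at rank $4$. ∎

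## 7. What remains open

Three questions are not settled here.

1. Outside the cases of Theorem D(b), can the ranks in Theorem A(1) and A(2) be lowered by one?
2. Does Proposition 5.1 hold for Engel elements without a uniform bound $n$? For $h=0$ and lower central or derived words, this is [6, Theorem 1.9]. Theorem B gives it in general at the cost of one more unit of rank.
3. Suppose one asks only that some bounded term of the derived series of $G$ be boundedly Engel. Is there a sufficient rank independent of $d$?
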